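\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\act}[2]{{}^{#1}{#2}}

\title{Automorphisms of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $2$-generated acylindrically hyperbolic group whose automorphism group has no loxodromic element in any action on a hyperbolic space, which answers a question of Genevois in the negative. We also show that every countable non-amenable group is the outer automorphism group of a $2$-generated acylindrically hyperbolic group with no unbounded $\Aut$-invariant quasimorphism.
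\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about whether negative curvature passes from a group to its automorphism group. Recall that a group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin16}. In such an action, every infinite normal subgroup contains a loxodromic element, and loxodromic elements have virtually cyclic centralizers.

A simple example shows that some finiteness assumption is needed. The free group $F_\infty$ of infinite rank is acylindrically hyperbolic, but each of its inner automorphisms commutes with a non-abelian free group of automorphisms, so $\Aut(F_\infty)$ is not. Genevois asked whether finite generation is enough, see \cite{Gen19,GH21}.

\begin{question}[Genevois]\label{q:gen}
If $G$ is a finitely generated acylindrically hyperbolic group, is $\Aut(G)$ acylindrically hyperbolic?
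\end{question}

We show that the answer is no, even if one drops acylindricity from the conclusion.

\begin{theorem}[No loxodromics]\label{thm:NL}
There is a $2$-generated acylindrically hyperbolic group $G$ such that $\Aut(G)$ is finitely generated and has no loxodromic element in any isometric action on a hyperbolic space.
\end{theorem}

In the terminology of \cite{BFG}, the group $\Aut(G)$ has property (NL). Since any action of $\Out(G)$ is also an action of $\Aut(G)$, Theorem \ref{thm:NL} requires control of $\Out(G)$. We obtain it from the following more flexible statement.

\begin{theorem}[Prescribed outer automorphisms]\label{thm:inner}
Let $\Lambda$ be a countable group with a non-abelian free subgroup. There is a $2$-generated acylindrically hyperbolic group $G$ with $\Aut(G)=G\rtimes\Lambda$ such that no inner automorphism of $G$ is loxodromic in any isometric action of $\Aut(G)$ on a hyperbolic space.
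\end{theorem}

Here and below, writing $\Aut(G)=G\rtimes \Lambda$ means that $\Lambda$ acts on $G$ and that the natural map $G\rtimes\Lambda\to\Aut(G)$ is an isomorphism.

One reason for interest in Question \ref{q:gen} is a theorem of Fournier-Facio--Wade \cite{FW}: if $\Aut(G)$ is acylindrically hyperbolic and $\Inn(G)$ is infinite, then $G$ has an unbounded quasimorphism that is invariant under all automorphisms. This consequence also fails in general, and for that we do not need free subgroups in $\Lambda$.

\begin{theorem}[No invariant quasimorphisms]\label{thm:qm}
Let $\Lambda$ be a countable non-amenable group. There is a $2$-generated acylindrically hyperbolic group $G$ with $\Aut(G)=G\rtimes\Lambda$ on which every $\Aut(G)$-invariant quasimorphism is bounded. In particular, $\Aut(G)$ is not acylindrically hyperbolic.
\end{theorem}

The groups above are generated by elements of orders $3$ and $5$. The torsion serves only to identify $\Aut(G)$, and there are torsion-free counterexamples to Question \ref{q:gen} as well, see Remark \ref{rem:tf}. Our presentations are infinite and our arguments depend on non-amenability, so we do not settle Question \ref{q:gen} for finitely presented $G$, or when $\Out(G)$ is amenable.

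The earlier results on Question \ref{q:gen} that we know of are all positive. Genevois \cite{Gen19} treated one-ended hyperbolic groups. Genevois--Horbez \cite{GH21} treated infinitely ended groups, as well as non-elementary relatively hyperbolic groups whose peripheral subgroups are finitely generated and not relatively hyperbolic. There are similar theorems for graph products \cite{Gen24} and for some Artin groups. A list appears in \S 3 of Coulon--Fournier-Facio \cite{CF}, where these theorems are used to produce infinite simple characteristic quotients. In another direction, Bumagin--Wise \cite{BW} realized every countable group as the outer automorphism group of a finitely generated group, using a version of the Rips construction \cite{Rips}. Our groups come from a version of that construction too.

\subsection{Ideas of the proofs}

Our way of ruling out loxodromics is taken from the work of Biringer--Chandran--Cremaschi--Tao--Vlamis--Wang--Whitfield \cite{Covers} on characteristic covers of surfaces. There, a deck group acts on a tree and a few curves are known to be elliptic. By symmetry, so is every curve of the same homeomorphism type. This accounts for a generating set and its pairwise products, and Serre's criterion then gives a fixed point.

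We build a group to which this argument applies. It has three automorphisms $t_1,t_2,t_3$ such that every inner automorphism $h$ factors as
\[
h=x_1x_2x_3,\qquad\text{where } x_i\sim t_i \text{ and } x_ix_j^{-1}\sim t_it_j^{-1}.
\]
Here $\sim$ is conjugacy in $\Aut(G)$, which plays the role of homeomorphism type. Only six types occur, whatever $h$ is. So in any action on a hyperbolic space, Serre's criterion bounds the translation length of $h$ independently of $h$, and taking powers shows that it is zero.

\medskip

The work lies in imposing these factorizations while keeping $G$ finitely generated and acylindrically hyperbolic. We do this by giving $G$ two presentations. The first is $\Lambda$-invariant and displays the factorizations. The second is a small cancellation presentation, and it is not $\Lambda$-invariant.

To pass between them, we first solve the $\Lambda$-translates of the equations above. They are indexed by vertices of a tree, and after choosing a root we push each translate of $h$ away from the root. The point is that the solutions then have bounded length. This is a non-commutative relative of the Ponzi schemes of Block--Weinberger \cite{BlWe}. We then add Rips-type relators to make the group finitely generated. The length bound lets us cut each of them into short relators that see at most one letter of the solutions, and these satisfy a small cancellation condition.

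\medskip

For Theorem \ref{thm:qm} the equations are different, and the tree comes from Whyte's geometric solution of the von Neumann problem \cite{Whyte}.

\subsection{Outline of the Paper}

In \S\ref{sec:background} we collect what we need about hyperbolic spaces and small cancellation. Theorems \ref{thm:NL} and \ref{thm:inner} are proved in \S\ref{sec:main}, and Theorem \ref{thm:qm} in \S\ref{sec:qm}. Appendix \ref{sec:appendix} contains a proof of the form of Serre's criterion that we use.

\section{Background}\label{sec:background}

\subsection{Conventions}
A \emph{$\Lambda$-group} is a group $\Phi$ on which $\Lambda$ acts by automorphisms. We write the action as $g\mapsto\act\lambda g$, so that $\lambda g\lambda^{-1}=\act\lambda g$ in $\Phi\rtimes\Lambda$. A \emph{quasimorphism} on a group is a real function $q$ such that $|q(gh)-q(g)-q(h)|$ is bounded. It is \emph{homogeneous} if $q(g^n)=nq(g)$ for all $g$ and all $n\in\BZ$.

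\subsection{Group actions on hyperbolic spaces}
Hyperbolic spaces are geodesic, but need not be proper. A space is \emph{$\delta$-hyperbolic} if the map from any geodesic triangle to its comparison tripod has fibers of diameter at most $\delta$. An isometry $g$ is \emph{loxodromic} if its translation length
\[
\ell(g)=\lim_{n\to\infty} d(o,g^no)/n
\]
is positive. Translation length is a conjugacy invariant, and it satisfies $\ell(g^n)=|n|\ell(g)$ and $\ell(g)\le d(p,gp)$ for every point $p$. The following facts go back to Gromov.

\begin{lemma}[see \S 3 of \cite{CCMT}]\label{lem:gromov}
Let $\Gamma$ act by isometries on a hyperbolic space $X$.
\begin{enumerate}
\item If $\Gamma$ has no loxodromic element, then either its orbits are bounded or its limit set in $\partial X$ is a single point.
\item If $\Gamma$ fixes a point of $\partial X$, then there is a homogeneous quasimorphism on $\Gamma$ that is nonzero exactly on the loxodromic elements.
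\end{enumerate}
\end{lemma}

Serre's criterion \cite[\S I.6.5]{Serre} produces a common fixed point for finitely many automorphisms of a tree from fixed points of these automorphisms and of their pairwise products. We use a coarse version, which is proved in Appendix \ref{sec:appendix}.

\begin{lemma}[Serre's criterion for hyperbolic spaces]\label{lem:serre}
There is a universal constant $C$ with the following property. Let $x_1,x_2,x_3$ be isometries of a $\delta$-hyperbolic space, and suppose that each $x_i$ and each $x_ix_j^{-1}$, $i<j$, moves some point by at most $D$. Then there is a point that all three $x_i$ move by at most $C(D+\delta)$.
\end{lemma}

\subsection{Acylindrical hyperbolicity}
We recognize acylindrically hyperbolic groups from their presentations as follows.

\begin{theorem}[Dahmani--Guirardel--Osin, Osin]\label{thm:dgo}
Let $H$ be an infinite proper subgroup of $G$, let $Y\subset G$ be such that $Y\cup H$ generates $G$, and let $\mathcal Q$ be a set of words in $Y^{\pm1}\sqcup H$ that are trivial in $G$. Assume that
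\begin{enumerate}
\item the words in $\mathcal Q$ have bounded length, and only finitely many elements of $H$ appear in them,
\item for some $K$, every word of length $n$ in $Y^{\pm1}\sqcup H$ that is trivial in $G$ is a product in $F(Y)*H$ of at most $Kn$ conjugates of elements of $\mathcal Q^{\pm1}$.
\end{enumerate}
Then $G$ is acylindrically hyperbolic.
\end{theorem}

Indeed, (1) and (2) say that $G$ has a strongly bounded relative presentation with linear relative isoperimetric function. So $H$ is hyperbolically embedded in $G$ by \cite[Theorem 4.24]{DGO}, and \cite[Theorem 1.2]{Osin16} applies. Note that $Y$ may be infinite.

\subsection{Small cancellation over free products}
Our reference is \cite[\S V.9]{LS}. Let $\Pi$ be a free product. Each $g\in\Pi$ has a normal form as a product of \emph{syllables}, which are nontrivial elements of factors, with adjacent syllables in different factors. We write $\|g\|$ for the number of syllables. A \emph{subword} always consists of consecutive whole syllables.

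Let $\mathcal R\subset\Pi$ be a set of \emph{relators}, each of which has its first and last syllables in different factors. Let $\mathcal R^*$ consist of the elements obtained from those of $\mathcal R^{\pm1}$ by a cyclic permutation, where we allow the permutation to split one syllable in two. A \emph{piece} of $r\in\mathcal R^*$ is an element $p$ such that $r=pq$ and $r'=pq'$ for some $r'\in\mathcal R^*\smallsetminus\{r\}$, where in both products the two middle syllables may merge but not cancel. The condition $C'(1/16)$ requires that $\|r\|>16$ and $\|p\|<\|r\|/16$ for all $r\in\mathcal R^*$ and all pieces $p$ of $r$.

\begin{theorem}[see Theorems V.9.3 and V.10.1 of \cite{LS}]\label{thm:sc}
Suppose that $\mathcal R$ satisfies $C'(1/16)$, and let $G=\Pi/\langle\!\langle\mathcal R\rangle\!\rangle$.
\begin{enumerate}
\item Every nontrivial element of the kernel of $\Pi\to G$ has a subword $s$ in common with a cyclic word $r\in\mathcal R^{\pm1}$, with $\|s\|>\frac34\|r\|$. In particular, the factors embed in $G$, and distinct factors intersect trivially in $G$.
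\item If no relator is a proper power and no factor contains an involution, then every finite-order element of $G$ is conjugate into a factor.
\end{enumerate}
\end{theorem}

\section{Automorphism groups without loxodromics}\label{sec:main}

In this section we prove Theorems \ref{thm:NL} and \ref{thm:inner}. Fix a countable group $\Lambda$, and set
\[
Z=\langle a,b,c,z\mid a^3,\ b^5\rangle .
\]
Let $\Phi_0$ be the free product of copies $\act\lambda Z$ of $Z$, one for each $\lambda\in\Lambda$. It is a $\Lambda$-group, in which $\Lambda$ permutes the copies, and we identify $Z$ with $\act1Z$. A \emph{letter} is a $\Lambda$-translate of one of $a^{\pm1},b^{\pm1},c^{\pm1},z^{\pm1}$.

\begin{definition}\label{def:bounded}
Let $\Phi=\Phi_0*E$, where $E$ is a countable free group. For $g\in\Phi$, let $|g|$ be the word length of $g$ with respect to the set of all letters and all elements of $E$. We call $\Phi$ a \emph{bounded $\Lambda$-group} if it is equipped with an action of $\Lambda$ by automorphisms that extends the action on $\Phi_0$ and satisfies
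\[
\sup_{\lambda\in\Lambda}|\act\lambda g|<\infty\qquad\text{for every } g\in\Phi .
\]
\end{definition}

We do not ask that $E$ be invariant. It is enough to check the condition on a generating set, and it always holds on $\Phi_0$, where $|\cdot|$ is $\Lambda$-invariant. We will prove the following two statements.

\begin{proposition}[Triple factorizations]\label{prop:triple}
Suppose that $t_1,t_2\in\Lambda$ freely generate a free group, and set $t_3=(t_1t_2)^{-1}$. There is a bounded $\Lambda$-group $\Phi$ such that every $h\in\Phi_0$ can be written in $\Phi\rtimes\Lambda$ as $h=x_1x_2x_3$, where each $x_i$ is conjugate to $t_i$ and each $x_ix_j^{-1}$, $i<j$, is conjugate to $t_it_j^{-1}$.
\end{proposition}

\begin{proposition}[Equivariant quotients]\label{prop:quotient}
Every bounded $\Lambda$-group has a quotient $G$ by a $\Lambda$-invariant normal subgroup such that $G$ is generated by $a$ and $b$, is acylindrically hyperbolic, and satisfies $\Aut(G)=G\rtimes\Lambda$.
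\end{proposition}

Let us first see how these imply the theorems.

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Take $\Phi$ from Proposition \ref{prop:triple}, and let $G$ be its quotient from Proposition \ref{prop:quotient}. Suppose that $\Aut(G)=G\rtimes\Lambda$ acts on a $\delta$-hyperbolic space. Pick a point $o$, and let $D$ be the largest distance that $o$ is moved by one of the six elements $t_i$ and $t_it_j^{-1}$. Any conjugate of one of these elements moves some point by at most $D$.

Let $g\in G$. As $\Phi_0$ surjects onto $G$, we can write $g=x_1x_2x_3$ in $G\rtimes\Lambda$ with the $x_i$ as in Proposition \ref{prop:triple}. By Lemma \ref{lem:serre}, there is a point that each $x_i$ moves by at most $C(D+\delta)$, and hence
\[
\ell(g)\le 3C(D+\delta).
\]
This bound does not depend on $g$. Applying it to all powers of $g$ gives $\ell(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NL}]
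Osin \cite{Osin10} proved that every countable torsion-free group embeds in a $2$-generated torsion-free group with two conjugacy classes. Let $\Lambda$ be such a group containing $F_2$, and let $G$ be given by Theorem \ref{thm:inner}. Then $\Aut(G)=G\rtimes\Lambda$ is finitely generated. Suppose that it acts on a hyperbolic space $X$. No element of $G$ is loxodromic. Neither is any element of $\Lambda$, since each is conjugate to its square. We apply Lemma \ref{lem:gromov}(1) to $G$.

First, suppose that an orbit $Go$ has finite diameter $R$. For $g\in G$ and $\lambda\in\Lambda$ we have $(g\lambda)^n\in G\lambda^n$, so $d(o,(g\lambda)^no)\le R+d(o,\lambda^no)$. Hence $\ell(g\lambda)=0$.

Otherwise, $G$ has a single limit point in $\partial X$, which is fixed by $\Aut(G)$ because $G$ is normal. The quasimorphism from Lemma \ref{lem:gromov}(2) vanishes on $G$ and on $\Lambda$, so it is bounded on $G\Lambda=\Aut(G)$. Being homogeneous, it is zero, so again there are no loxodromics.
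\end{proof}

\subsection{Triple factorizations}\label{sec:triple}

Here we prove Proposition \ref{prop:triple}. Let $\mathcal T=\{1,2,3,12,13,23\}$ be the set of \emph{types}, and write $t_{ij}=t_it_j^{-1}$, so that $t_\tau$ is defined for each $\tau\in\mathcal T$.

For each $h\in\Phi_0$, adjoin to $\Phi_0$ new generators
\[
\act\lambda y_i\quad(i=1,2,3),\qquad \act\lambda u_\tau\quad(\tau\in\mathcal T),
\]
where $\lambda$ runs over $\Lambda$. Different $h$ get different generators, although we leave $h$ out of the notation. Using the abbreviation $\act\lambda y_{ij}=\act\lambda y_i\,(\act{\lambda t_{ij}}y_j)^{-1}$, impose the relations
\begin{align}
\act\mu y_1\ \act{\mu t_1}y_2\ \act{\mu t_1t_2}y_3&=\act\mu h &&(\mu\in\Lambda),\label{eq:product}\\
\act\lambda y_\tau&=\act\lambda u_\tau\,(\act{\lambda t_\tau}u_\tau)^{-1} &&(\lambda\in\Lambda,\ \tau\in\mathcal T).\label{eq:conj}
\end{align}
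Let $\Phi$ be the resulting group. Left multiplication on the superscripts permutes the generators and the relations, so $\Phi$ is a $\Lambda$-group.

In $\Phi\rtimes\Lambda$, put $x_i=y_it_i$. Then $x_ix_j^{-1}=y_{ij}t_{ij}$. Since $t_1t_2t_3=1$, relation \eqref{eq:product} with $\mu=1$ says that $x_1x_2x_3=h$. Relation \eqref{eq:conj} with $\lambda=1$ says that $y_\tau t_\tau=u_\tau t_\tau u_\tau^{-1}$. So we have the required factorizations, and it remains to show that $\Phi$ is a bounded $\Lambda$-group.

\medskip

We organize the relations using a graph $T$. Set $p_0=1$, $p_1=t_1$ and $p_2=t_1t_2$, so that $t_i=p_{i-1}^{-1}p_i$ with indices mod $3$. The graph $T$ has a black vertex $\bullet_\mu$ and a white vertex $\circ_\mu$ for each $\mu\in\Lambda$, and an edge of color $i$ from $\circ_\mu$ to $\bullet_{\mu p_i}$ for each $i\in\BZ/3\BZ$. It is a possibly disconnected cover of the theta graph $\Lambda\backslash T$, and the monodromy takes a basis of the fundamental group of the theta graph to $t_1,t_2$. The monodromy is therefore injective, so every component of $T$ is a trivalent tree.

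A \emph{step} is a path of length two between distinct black vertices. To the generator $\act\lambda y_i$ we associate the step from $\bullet_\lambda$ to $\bullet_{\lambda t_i}$ whose edges have colors $i-1$ and $i$, and to its inverse we associate the reversed step. The three generators in \eqref{eq:product} then correspond to the three unoriented steps through $\circ_\mu$. In particular, each $\act\lambda y_i$ appears in exactly one relation \eqref{eq:product}.

For any type $\tau$, the word $\act\lambda y_\tau$ describes a path from $\bullet_\lambda$ to $\bullet_{\lambda t_\tau}$. Concatenating the paths of $\act{\lambda t_\tau^k}y_\tau$ for $k\in\BZ$ gives a bi-infinite path, which we call a \emph{line}.

We now break the symmetry. Choose a black root in each component of $T$, and call a step \emph{special} if it avoids the edge that leads from its white vertex toward the root. Exactly one unoriented step through each white vertex is special.

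\begin{claim}\label{claim:line}
Each line traverses at most one special step.
\end{claim}

\begin{proof}
The colors along a line repeat the pattern $(i-1,i)$ if its type is $i$, and the pattern $(i-1,i,j,j-1)$ if its type is $ij$. As $i\ne j$, consecutive colors always differ. So the line never backtracks, and is a geodesic in a component of $T$. If it traverses a special step, then the distance to the root increases in both directions from the white vertex of that step. That vertex is then the unique point of the line closest to the root.
\end{proof}

Next we simplify the presentation of $\Phi$. Fix $h$ and $\tau$, and choose a representative $\lambda$ of each left coset of the infinite cyclic group $\langle t_\tau\rangle$. The relations \eqref{eq:conj} along this coset read
\[
\act{\lambda t_\tau^{k+1}}u_\tau=(\act{\lambda t_\tau^k}y_\tau)^{-1}\ \act{\lambda t_\tau^k}u_\tau,\qquad k\in\BZ .
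\]
We use them to eliminate the generators $\act{\lambda t_\tau^k}u_\tau$ with $k\ne0$. Each of these becomes a product of the generators $y^{\pm1}$ along a segment of a line, followed by $\act\lambda u_\tau$. Then we use each relation \eqref{eq:product} to eliminate the generator of its special step.

No relations are left apart from those of $\Phi_0$. Hence $\Phi=\Phi_0*E$, where $E$ is free on the countably many generators $y$ and $u$ that were kept. The generator of the special step through $\circ_\mu$ lies in $E\,\act\mu h\,E$, and those of the other steps lie in $E$. By Claim \ref{claim:line}, every $\act\lambda u_\tau$ lies in $E$ or in some $E\,(\act\mu h)^{\pm1}E$. Therefore
\[
|\act\lambda y_i|\le|h|+2\qquad\text{and}\qquad|\act\lambda u_\tau|\le|h|+2
\]
for all $\lambda\in\Lambda$. So $\Phi$ is bounded, and Proposition \ref{prop:triple} is proved. \qed

\subsection{Equivariant quotients}\label{sec:quotient}

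We now begin the proof of Proposition \ref{prop:quotient}. Let $\Phi=\Phi_0*E$ be a bounded $\Lambda$-group. Define the following elements of $Z$:
\[
W_1=\prod_{k=1}^{100}(ab)^kab^2,\qquad W_2=\prod_{k=101}^{200}(ab)^kab^2,\qquad v_n=\prod_{j=1}^{50}a\,c^{50n+j}\quad(n\ge1).
\]
For $g\in\Phi$, let $N_g=2+\sup_\lambda|\act\lambda g|$. As $\Phi$ is countable, we can choose pairwise distinct positive integers $n(g,i)$, for $g\in\Phi$ and $1\le i\le N_g$. Let $G$ be the quotient of $\Phi$ by all $\Lambda$-translates of the relations
\begin{gather}
c=W_1,\qquad W_2=1,\label{eq:W}\\
g=v_{n(g,1)}v_{n(g,2)}\cdots v_{n(g,N_g)}\qquad(g\in\Phi).\label{eq:rips}
\end{gather}
Then $G$ is a $\Lambda$-group. It is generated by $a$ and $c$ because of \eqref{eq:rips}, and hence by $a$ and $b$ because of \eqref{eq:W}.

This presentation does not satisfy a small cancellation condition, since the left side of \eqref{eq:rips} is arbitrary. To repair this, we cut up each translate of \eqref{eq:rips} separately. Fix $g\in\Phi$ and $\lambda\in\Lambda$, and let $N=N_g$. By the choice of $N_g$, we can write
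\[
\act\lambda g=\omega_1\omega_2\cdots\omega_N,\qquad \omega_1=\omega_N=1,
\]
where each $\omega_i$ is a letter or a possibly trivial element of $E$. Introduce new generators $e_1,\dots,e_{N-1}$, depending on $(g,\lambda)$, which we call \emph{rungs}, and put $e_0=e_N=1$. Replace the $\lambda$-translate of \eqref{eq:rips} by the $N$ relations
\begin{equation}\label{eq:rung}
\gamma_i=\act\lambda v_{n(g,i)},\qquad\text{where }\gamma_i=e_{i-1}^{-1}\,\omega_i\,e_i,\quad 1\le i\le N.
\end{equation}
The first $N-1$ of these define the rungs, and the product of all $N$ is the relation we started with. So the group is unchanged.

Let $\hat E$ be the free product of $E$ with the free group on all the rungs. Let $\Pi=\Phi_0*\hat E$, viewed as a free product with factors
\[
\hat E,\qquad \langle\act\lambda a\rangle,\quad\langle\act\lambda b\rangle,\quad\langle\act\lambda c\rangle,\quad\langle\act\lambda z\rangle\qquad(\lambda\in\Lambda).
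\]
We have shown that $G=\Pi/\langle\!\langle\mathcal R\rangle\!\rangle$, where $\mathcal R$ consists of the translates of $c^{-1}W_1$ and $W_2$, together with the \emph{rung relators} $\gamma_i^{-1}\,\act\lambda v_{n(g,i)}$.

If $\omega_i\in E$, then $\gamma_i$ is a nontrivial element of $\hat E$, since it projects to $e_{i-1}^{-1}e_i\neq1$ in the free group on the rungs. If $\omega_i$ is a letter, then $1<i<N$ and $\gamma_i$ has three syllables, the outer two in $\hat E$. Thus all the relators are in normal form as written, with first and last syllables in different factors. Rung relators have $101$ or $103$ syllables, while $\|c^{-1}W_1\|=10301$ and $\|W_2\|=30300$.

\begin{lemma}\label{lem:sc}
The set $\mathcal R$ satisfies $C'(1/16)$ and contains no proper power.
\end{lemma}

\begin{proof}
Call a subword \emph{distinctive} if it occurs in only one of the cyclic words in $\mathcal R^{\pm1}$, and at only one position there. Suppose that $p$ is a piece common to distinct $r,r'\in\mathcal R^*$, with $\|p\|\ge3$. Removing the first and last syllables of $p$ leaves a subword $p'$ of both underlying cyclic words. If $p'$ contained a distinctive subword, then $r$ and $r'$ would be read from the same cyclic word, starting in the same syllable. They also have the same first syllable, namely that of $p$, so they would be equal. Hence $p'$ contains no distinctive subword.

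In a rung relator, each syllable $\act\lambda c^{\,50n+j}$ is distinctive, because the integers $n(g,i)$ are distinct and the $\gamma_i$ contain translates of $c$ only with exponent $\pm1$. At most four cyclically consecutive syllables avoid these. So pieces of rung relators have at most $6<101/16$ syllables.

In a translate of $c^{-1}W_1$ or $W_2$, the subword running from one syllable $\act\lambda b^{\,2}$ to the next is distinctive. These syllables are at most $202$ apart in the first case and at most $402$ apart in the second. So pieces have at most $405<10301/16$ and $805<30300/16$ syllables, respectively.

The same bounds hold for the inverses of the relators. Finally, a relator with a distinctive subword is not a proper power.
\end{proof}

By Theorem \ref{thm:sc}(1), we may now regard the factors of $\Pi$ as subgroups of $G$.

\begin{lemma}\label{lem:ah}
The group $G$ is acylindrically hyperbolic.
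\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:dgo} to $H=\langle z\rangle$, which is infinite and does not contain $a$. Let $Y$ be the set of nontrivial elements of all the other factors. Let $\mathcal Q$ consist of the syllable-wise cyclic permutations of the elements of $\mathcal R^{\pm1}$, together with all trivial words of length two or three in a single factor other than $H$. These words have bounded length. An element of $H$ can appear in them only as a letter $\omega_i^{\pm1}$, so only $z^{\pm1}$ appear. This is condition (1).

For (2), take a word of length $n$ that is trivial in $G$. Using at most $n$ words of $\mathcal Q$, replace each formal inverse of an element of $Y$ by the corresponding element of $Y$. If the resulting word is not a normal form, we can shorten it by multiplying within a factor, using at most one word of $\mathcal Q$. If it is a nonempty normal form, then by Theorem \ref{thm:sc}(1) it contains more than half of a word of $\mathcal Q$, and we can use that word to shorten it. So (2) holds with $K=2$.
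\end{proof}

\begin{remark}\label{rem:tf}
So far, the orders of $a$ and $b$ have played no role in the factorizations or in the rung relators. If we let $Z$ be the free group on $a,c,z$ and omit \eqref{eq:W}, the same arguments give an acylindrically hyperbolic $\Lambda$-group $G=\langle a,c\rangle$, which is torsion-free by Theorem \ref{thm:sc}(2). Starting from Proposition \ref{prop:triple}, and pulling back actions along $G\rtimes\Lambda\to\Aut(G)$, we see as before that no inner automorphism is ever loxodromic. An acylindrically hyperbolic group has finite center \cite{Osin16}, so $\Inn(G)$ is infinite. Hence $\Aut(G)$ is not acylindrically hyperbolic.
\end{remark}

\subsection{The automorphism group}\label{sec:aut}

To finish the proof of Proposition \ref{prop:quotient}, we show that $\Aut(G)=G\rtimes\Lambda$. Using finite factors to control automorphisms is an idea of Miller--Schupp \cite{MS}. The main point is the following lemma.

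\begin{lemma}\label{lem:free}
Let $P$ and $P'$ be factors of $\Pi$, possibly equal, and let $g\in G\smallsetminus PP'$. Then the natural map $P*gP'g^{-1}\to G$ is injective.
\end{lemma}

\begin{proof}
The statement depends only on the double coset $PgP'$. So we may assume that $g$ is the image of an element $\tilde g\in\Pi$ with the fewest syllables among all those that map into this double coset. Then $\tilde g\ne1$, its first syllable is not in $P$, and its last syllable is not in $P'$.

A nontrivial element of the kernel gives an alternating product
\[
\cdots p_1\,\tilde g\,p_1'\,\tilde g^{-1}\,p_2\,\tilde g\,p_2'\,\tilde g^{-1}\cdots,\qquad p_k\in P\smallsetminus\{1\},\quad p_k'\in P'\smallsetminus\{1\},
\]
that is trivial in $G$. This is a normal form in $\Pi$. Call its syllables $p_k$ and $p_k'$ \emph{separators}. By Theorem \ref{thm:sc}(1), it shares a subword $s$ with a cyclic word $r\in\mathcal R^{\pm1}$, where $\|s\|>\frac34\|r\|$.

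No relator contains four disjoint pairs of mutually inverse syllables. Indeed, in $c^{-1}W_1$, $W_2$ and $v_n$ there is no such pair at all, since $a$ has order $3$ and $b$ has order $5$. So in a rung relator, each pair uses one of the at most three syllables of $\gamma_i^{-1}$.

Suppose that some separator has seven syllables of $s$ on each side. The two syllables at distance $k$ from it are mutually inverse unless $\|\tilde g\|+1$ divides $k$. As $\|\tilde g\|+1\ge2$, this gives at least four disjoint inverse pairs in $s$, which is impossible. Therefore, after deleting seven syllables from each end of $s$, we obtain a subword of $\tilde g^{\pm1}$. It has more than $\frac34\|r\|-14>\frac12\|r\|$ syllables, so we can use $r$ to shorten $\tilde g$, a contradiction.
\end{proof}

Write $A=\langle a\rangle$ and $B=\langle b\rangle$. We first check that $G\rtimes\Lambda\to\Aut(G)$ is injective. If $g\lambda$ acts trivially, then $g\,\act\lambda a\,g^{-1}=a$, so Lemma \ref{lem:free} gives $g\in A\,\act\lambda A$. As $A$ and $\act\lambda A$ are abelian, it follows that $\act\lambda a=a$. Hence $\lambda=1$ and $g\in A$. In the same way $g\in B$, so $g=1$.

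\medskip

For surjectivity, let $\theta\in\Aut(G)$. By Theorem \ref{thm:sc}(2), $\theta(A)$ is conjugate to a translate of $A$, and $\theta(B)$ is conjugate to a translate of $B$. After composing $\theta$ with an element of $G\rtimes\Lambda$, we can assume that $\theta(A)=A$ and $\theta(B)=g\,\act\mu B\,g^{-1}$. The element $W_2$ is nontrivial in $A*B$ and trivial in $G$, so $\theta(A)*\theta(B)\to G$ is not injective. By Lemma \ref{lem:free}, $g\in A\,\act\mu B$. After a further conjugation by an element of $A$, we have
\[
\theta(a)=a^i,\qquad\theta(b)=\act\mu b^{\,j}.
\]

Now $W_2(a^i,\act\mu b^{\,j})$ is a normal form that is trivial in $G$. So it shares a subword $s$ with a cyclic word $r^\epsilon$, where $r\in\mathcal R$, $\epsilon=\pm1$ and $\|s\|>\frac34\|r\|$. The syllables of $s$ alternate between $A$ and $\act\mu B$. This forces $r$ to be $c^{-1}W_1$ or $W_2$, and $\mu=1$. In particular, $\|s\|>7000$.

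Comparing $A$-syllables gives $a^i=a^\epsilon$. Two successive $B$-syllables of $W_2(a^i,b^j)$ agree only when both are $b^j$, and two successive $B$-syllables of $r^\epsilon$ agree only when both are $b^\epsilon$. Such pairs occur in $s$, so $b^j=b^\epsilon$.

Suppose that $\epsilon=-1$, and consider the gaps between successive syllables $b^{-2}$. Along $W_2(a^{-1},b^{-1})$, each gap is longer than the one before. Along the cyclic word $r^{-1}$, each gap is shorter than the one before, with a single exception. Since $s$ contains more than ten gaps, this is a contradiction. Hence $\epsilon=1$, so $\theta$ fixes the generators $a$ and $b$ and is the identity. This completes the proof of Proposition \ref{prop:quotient}. \qed

\section{Invariant quasimorphisms}\label{sec:qm}

We now turn to the remaining theorem from the introduction.

\begin{named}{Theorem \ref{thm:qm}}[No invariant quasimorphisms]
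Let $\Lambda$ be a countable non-amenable group. There is a $2$-generated acylindrically hyperbolic group $G$ with $\Aut(G)=G\rtimes\Lambda$ on which every $\Aut(G)$-invariant quasimorphism is bounded. In particular, $\Aut(G)$ is not acylindrically hyperbolic.
\end{named}

Proposition \ref{prop:quotient} holds for every countable $\Lambda$, so we only need a substitute for Proposition \ref{prop:triple}.

\begin{lemma}\label{lem:ponzi}
If $\Lambda$ is non-amenable, there are a finite set $S\subset\Lambda$ and a bounded $\Lambda$-group $\Phi$ in which every $h\in\Phi_0$ is a product of $\#S$ elements of the form $u\,(\act tu)^{-1}$, with $u\in\Phi$ and $t\in S$.
\end{lemma}

\begin{proof}
By Whyte's theorem \cite{Whyte}, every finitely generated non-amenable group carries a free action of $F_2$ by bijections at bounded distance from the identity. Apply this to a finitely generated non-amenable subgroup of $\Lambda$, and translate the Schreier graph to all left cosets. We obtain a finite set $S\subset\Lambda\smallsetminus\{1\}$ and a $4$-valent forest with vertex set $\Lambda$, all of whose edges have the form $\{\mu,\mu t\}$ with $t\in S$. Choose a root in each component, and fix an order on $S$.

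For each $h\in\Phi_0$, adjoin to $\Phi_0$ new generators $\act\lambda u_t$, for $\lambda\in\Lambda$ and $t\in S$, and impose the relations
\begin{equation}\label{eq:ponzi}
\act\mu h=\prod_{t\in S}\act\mu u_t\,(\act{\mu t}u_t)^{-1}\qquad(\mu\in\Lambda).
\end{equation}
This defines a $\Lambda$-group $\Phi$, and we must show that it is bounded.

Fix $h$. Each relation \eqref{eq:ponzi} involves $2\#S$ distinct generators, and $\act{\mu t}u_t$ appears only in the relations at $\mu$ and $\mu t$. To each edge of the forest, assign a generator that appears in the relations at its two endpoints. For each vertex $\mu$, select two edges leading from $\mu$ away from the root, and say that $\mu$ \emph{owns} their generators. The relation at $\mu$ involves the two generators owned by $\mu$ and at most one generator owned by its parent. Its other generators have no owner.

Put all the unowned generators into a basis for $E$, and set $M=|h|+2\#S+4$. We treat the vertices by induction on their distance to the root. At each vertex, we will trade its relation and its two generators for one more basis element of $E$, in such a way that both generators have length at most $M$.

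Up to a cyclic permutation, the relation at $\mu$ reads $U\beta U'\beta'=1$. Here $U$ and $U'$ are the generators owned by $\mu$ or their inverses, while $\beta$ and $\beta'$ have already been expressed in $\Phi_0*E$. By induction,
\[
|\beta|+|\beta'|\le|h|+2\#S+M=2M-4.
\]
Split shortest words for $\beta$ and $\beta'$ as evenly as possible, as $\beta=\beta_1\beta_2$ and $\beta'=\beta_1'\beta_2'$. Use the relation to eliminate $U'$, and replace the generator $U$ by $e=\beta_2'U\beta_1$, which we add to the basis of $E$. Then
\[
U=(\beta_2')^{-1}e\,\beta_1^{-1}\qquad\text{and}\qquad U'=\beta_2^{-1}e^{-1}(\beta_1')^{-1},
\]
and both have length at most $\frac12(|\beta|+|\beta'|)+2\le M$.

After doing this for all $h$ and all vertices, we have $\Phi=\Phi_0*E$ with $E$ free and countable, and the $\Lambda$-orbit of each generator has bounded length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qm}]
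Apply Proposition \ref{prop:quotient} to the group $\Phi$ from Lemma \ref{lem:ponzi}, and let $q$ be an $\Aut(G)$-invariant quasimorphism on the resulting group $G$. For $u\in G$ and $t\in S$, the number $q(u\,(\act tu)^{-1})$ is uniformly close to $q(u)+q(u^{-1})$, and hence to $q(1)$. As $\Phi_0$ surjects onto $G$, every element of $G$ is a product of $\#S$ such elements, so $q$ is bounded. Since $\Inn(G)\cong G$ is infinite, the theorem of Fournier-Facio--Wade \cite{FW} quoted in the introduction shows that $\Aut(G)$ is not acylindrically hyperbolic.
\end{proof}

\appendix

\section{Serre's criterion in hyperbolic spaces}\label{sec:appendix}

Coarse forms of Serre's criterion are known, see for instance Breuillard--Fujiwara \cite{BF}. They are usually phrased using the products $x_ix_j$, while Claim \ref{claim:line} depends on using $x_ix_j^{-1}$ instead. So we include a proof of Lemma \ref{lem:serre}, which follows the usual argument for trees.

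Fix $D$ and $\delta$. For two points of the space, or for two real numbers, write $p\approx q$ if their distance is at most a universal constant times $D+\delta$. We will use the following fellow traveling property.

\begin{itemize}
\item[$(*)$] Suppose that $p\approx p'$ and $q\approx q'$. If $m\in[p,q]$ and $m'\in[p',q']$ satisfy $d(p,m)\approx d(p',m')$, then $m\approx m'$.
\end{itemize}
To see this, draw a diagonal $[p,q']$. It cuts the quadrilateral into two thin triangles, each of which has a side of length $\approx0$.

\begin{claim}\label{claim:mid}
Suppose that an isometry $g$ moves some point $p$ by at most $D$. Then for any $q$, the midpoint $m$ of a geodesic $[q,gq]$ satisfies $gm\approx m$.
\end{claim}

\begin{proof}
We have $d(p,gq)\approx d(gp,gq)=d(p,q)$. So in the comparison tripod for the triangle with vertices $p,q,gq$, the legs at $q$ and $gq$ both have length $\approx\frac12d(q,gq)$. Let $n\in[p,q]$ and $n'\in[p,gq]$ map to the center of the tripod. Then $n\approx m\approx n'$ and $d(p,n)=d(p,n')$. Applying $(*)$ to the geodesics $g[p,q]$ and $[p,gq]$ gives $gn\approx n'$. Hence $gm\approx gn\approx n'\approx m$.
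\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:serre}]
Fix $i<j$. Let $p$ be a point that $x_ix_j^{-1}$ moves by at most $D$, and set $q=x_j^{-1}p$, so that $x_iq\approx x_jq$. By $(*)$, the midpoint $m_{ij}$ of $[q,x_iq]$ and the midpoint $m'$ of $[q,x_jq]$ satisfy $m_{ij}\approx m'$. Claim \ref{claim:mid} then gives
\[
x_im_{ij}\approx m_{ij}\approx x_jm_{ij}.
\]

Now consider a triangle with vertices $m_{12},m_{13},m_{23}$, and let $o$ be a point within $\delta$ of all three sides. For each $i$, there is a side both of whose endpoints are moved by $x_i$ a distance $\approx0$. By $(*)$, the same is true of every point of that side. Hence $x_io\approx o$ for $i=1,2,3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFG} S.~Balasubramanya, F.~Fournier-Facio, and A.~Genevois, \emph{Property (NL) for group actions on hyperbolic spaces}, with an appendix by A.~Sisto, Groups Geom. Dyn.

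\bibitem{Covers} I.~Biringer, Y.~Chandran, T.~Cremaschi, J.~Tao, N.~G.~Vlamis, M.~Wang, and B.~Whitfield, \emph{Covers of surfaces}, arXiv:2409.03967.

\bibitem{BlWe} J.~Block and S.~Weinberger, \emph{Aperiodic tilings, positive scalar curvature and amenability of spaces}, J. Amer. Math. Soc. \textbf{5} (1992), 907--918.

\bibitem{BF} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier \textbf{71} (2021), 317--391.

\bibitem{BW} I.~Bumagin and D.~T.~Wise, \emph{Every group is an outer automorphism group of a finitely generated group}, J. Pure Appl. Algebra \textbf{200} (2005), 137--147.

\bibitem{CCMT} P.-E.~Caprace, Y.~Cornulier, N.~Monod, and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

\bibitem{CF} R.~Coulon and F.~Fournier-Facio, \emph{Infinite simple characteristic quotients}, arXiv:2312.11684.

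\bibitem{DGO} F.~Dahmani, V.~Guirardel, and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{FW} F.~Fournier-Facio and R.~D.~Wade, \emph{Aut-invariant quasimorphisms on groups}, Trans. Amer. Math. Soc. \textbf{376} (2023), 7307--7327.

\bibitem{Gen19} A.~Genevois, \emph{Negative curvature in automorphism groups of one-ended hyperbolic groups}, J. Comb. Algebra \textbf{3} (2019), 305--329.

\bibitem{Gen24} A.~Genevois, \emph{Automorphisms of graph products of groups and acylindrical hyperbolicity}, Mem. Amer. Math. Soc. \textbf{301} (2024).

\bibitem{GH21} A.~Genevois and C.~Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. \textbf{14} (2021), 963--991.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

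\bibitem{MS} C.~F.~Miller III and P.~E.~Schupp, \emph{Embeddings into Hopfian groups}, J. Algebra \textbf{17} (1971), 171--176.

\bibitem{Osin10} D.~Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. \textbf{172} (2010), 1--39.

\bibitem{Osin16} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Whyte} K.~Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999), 93--112.

\end{thebibliography}

\end{document}
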